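# Semiparametric Bernstein–von Mises Theorem: The Optimal Second Order Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a marginal posterior can approach its efficient Gaussian limit in regression models with a partially linear index. Let the nuisance function and the least favorable direction have smoothness $\alpha$ and $\beta$ in $d$ variables, and put $\tau=\min\{\alpha,\beta,(\alpha+\beta)/2-d/4\}$. For $\tau>0$, no procedure has worst-case total variation error of smaller order than $n^{-\tau/(2\tau+d)}$. An explicit prior attains this order for all $\tau>0$ in the Gaussian partially linear model. It also attains it for $\beta\le\alpha$ and $\tau\ge d/4$ under a general smooth likelihood, including generalized partially linear models and the Cox model with current status data. When $\beta=\alpha$, the rate is that of Yang, Cheng and Dunson (2015) with $\alpha$ doubled and the logarithm removed. An adaptive version loses an arbitrarily small power of $\log n$.

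## 1. Introduction

Consider a model with a parameter of interest $\theta\in\mathbb R^p$ and a nuisance function $\eta$. Let $\widetilde\ell_0$ and $\widetilde I_0$ be the efficient score and information under the true law $P_0$, and put

$$\widetilde g_n=n^{-1/2}\sum_{i=1}^n\widetilde\ell_0(X_i),\qquad \widetilde\Delta_n=\widetilde I_0^{-1}\widetilde g_n .$$

For a data-dependent probability measure $Q$ on $\mathbb R^p$, define

$$\mathrm{TV}_n(Q)=\big\|Q-N_p\big(\theta_0+n^{-1/2}\widetilde\Delta_n,(n\widetilde I_0)^{-1}\big)\big\|,\tag{1.1}$$

where $\|Q-Q'\|=\sup_A|Q(A)-Q'(A)|$. The semiparametric Bernstein–von Mises (BvM) theorem says that (1.1) tends to zero when $Q$ is the marginal posterior of $\theta$ (Bickel and Kleijn, 2012; Castillo, 2012).

Yang, Cheng and Dunson (2015), abbreviated YCD below, studied the speed of this convergence. Their main conclusion is a bound of order $\sqrt n\rho_n^2$, up to a logarithm, where $\rho_n$ is the contraction rate for $\eta$. For $\alpha$-smooth functions of $d$ variables it reads

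$$n^{-\frac{\alpha-d/2}{2\alpha+d}}(\log n)^{2d+3},\qquad \alpha>d/2.\tag{1.2}$$

They left its sharpness open. Since then, Walker (2023) has avoided their prior stability condition in the partially linear model, with a first order conclusion that requires $\rho_n=o(n^{-1/4})$. Rosa (2026) gives explicit bounded-Lipschitz bounds and applies them to white noise and histogram models. Katsevich (2023) treats the full posterior in generalized linear models of dimension $o(\sqrt n)$. We know of no earlier improvement of (1.2) in these models, and of no lower bound on the rate of (1.1).

Our main result identifies the optimal rate. If $\eta_0$ is $\alpha$-smooth and the least favorable direction is $\beta$-smooth, set

$$\tau=\min\Big\{\alpha,\ \beta,\ \frac{\alpha+\beta}2-\frac d4\Big\},\qquad r_n=n^{-\tau_+/(2\tau_++d)},\tag{1.3}$$

where $\tau_+=\max(\tau,0)$. We prove that $r_n$ is a minimax lower bound for (1.1) over all $Q$, Bayesian or not. We also construct a prior that attains it, on a range containing every $\alpha=\beta\ge d/2$. On that diagonal $r_n=n^{-(2\alpha-d/2)/(4\alpha+d)}$, which is smaller than (1.2) by a power of $n$. The prior may depend on the covariates, but it uses neither the responses nor an estimate of the least favorable direction.

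Several ingredients come from earlier work. In the linear model, Donald and Newey (1994) showed that least squares with $k$ series terms satisfies

$$\sqrt n(\widehat\theta-\theta_0)-\widetilde\Delta_n=O_P\big(\sqrt n\,k^{-(\alpha+\beta)/d}+k^{-\alpha/d}+k^{-\beta/d}+\sqrt{k/n}\big).$$

For $\tau>0$ the best $k$ gives $r_n$, so the Gaussian case of our upper bound is a Bayesian counterpart of their theorem. Newey and Robins (2018) describe this remainder as the fastest known and propose it as a candidate for the optimum. Our lower bound confirms this in the partially linear model. One of its two cases adapts the mixtures of Robins et al. (2009), who found the threshold $\alpha+\beta=d/2$ for root-$n$ estimation. Second order optimality for quadratic risk, a different criterion, was studied by Golubev and Härdle (2000) and Dalalyan et al. (2006).

For nonlinear likelihoods our prior is flat in an orthogonal parametrization (Cox and Reid, 1987). Its use against incidental parameter bias in panel data is due to Lancaster (2000, 2002); see also Sartori (2003) and Arellano and Bonhomme (2009). Here the strata are the cells of a partition, and the model in each cell is misspecified. The new results are the lower bound, the matching upper bound for nonlinear likelihoods, and the adaptive version.

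There are limits to what we prove. For non-Gaussian likelihoods, the bounds are not shown to match when $\beta>\alpha$ or $0<\tau<d/4$. We require a correctly specified likelihood and a design density bounded above and below. We make no claim about the exact rate of the Gaussian process priors in YCD.

Section 2 describes the models and Section 3 states the main results. Section 4 constructs the prior, and Section 5 treats the three examples of YCD. Proofs are in the Appendix.

## 2. Preliminaries

### 2.1 Models with a Partially Linear Index

We observe i.i.d. copies $X_1,\dots,X_n$ of $X=(U,V,Y)$, with $U\in[-1,1]^p$ and $V\in[0,1]^d$. Given $(U,V)$, the response has density $f_{t_0}$ with respect to a measure $\nu$, where

$$t_0=\theta_0^\top U+\eta_0(V).$$

The family $\{f_t:t\in\mathbb R\}$ is known and the law of $(U,V)$ is unknown. Write $E_t$ for expectation under $f_t$, and set $\ell(y,t)=\log f_t(y)$, $\ell_r=\partial_t^r\ell$ and $w(t)=E_t\ell_1(Y,t)^2$. The *Gaussian case* is $f_t=N(t,1)$.

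**Assumption 1.** The function $f_t(y)$ is positive and infinitely differentiable in $t$. Distinct values of $t$ give distinct laws, and $w>0$. For every compact $K\subset\mathbb R$, every $r\ge1$ and every $q\ge0$,

$$\int\sup_{t\in K}|\ell_r(y,t)|^q\,\sup_{t\in K}f_t(y)\,d\nu(y)<\infty .$$

Under this assumption, the $E_t$-expectation of any product of the $\ell_r(Y,t')$ is smooth in $(t,t')$. With $\mu_r(t)=E_t\ell_r(Y,t)$, differentiation under the integral gives

$$\mu_1=0,\qquad\mu_2=-w,\qquad \mu_3(t)+E_t[\ell_1\ell_2(Y,t)]+w'(t)=0.\tag{2.1}$$

Let $\mathrm{KL}(t,t')=E_t\log(f_t/f_{t'})$. Uniformly on compact sets,

$$E_t\ell_1(Y,t')=w(t')(t-t')+O(|t-t'|^2),\qquad \mathrm{KL}(t,t')\asymp|t-t'|^2.\tag{2.2}$$

The $O$ term vanishes in the Gaussian case.

### 2.2 Semiparametric Efficiency and Smoothness Classes

The least favorable direction, efficient score and efficient information are

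$$h^*(v)=-\frac{E_0[w(t_0)U\mid V=v]}{E_0[w(t_0)\mid V=v]},\qquad \widetilde\ell_0=\widetilde U\,\ell_1(Y,t_0),\qquad \widetilde I_0=E_0[w(t_0)\widetilde U\widetilde U^\top],$$

where $\widetilde U=U+h^*(V)$. In particular, $E_0[w(t_0)\widetilde U\mid V]=0$.

Let $C^\alpha$ be the Hölder space on $[0,1]^d$. For integer $\alpha$, the derivatives of order $\alpha-1$ are required to be Lipschitz. Fix $L\ge1$, and let $\mathcal P(\alpha,\beta)$ consist of the laws for which:

- $|\theta_0|\le L$, and the density of $V$ lies in $[1/L,L]$;
- $\|\eta_0\|_{C^\alpha}\le L$, and each coordinate of $h^*$ has $C^\beta$ norm at most $L$;
- the eigenvalues of $\widetilde I_0$ are at least $1/L$.

Positive constants $c,C$ may change from line to line. They never depend on $n$, on the number of cells $k$, or on $P_0$ within the class.

## 3. Main Results

### 3.1 Optimal Second Order BvM Theorem

Section 4.1 defines a prior on piecewise polynomials over $k$ cubes. Let $\Pi_{n,k}$ be the resulting marginal posterior of $\theta$.

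**Theorem 3.1.** *Let Assumption 1 hold, let $\alpha,\beta>0$, and define $\tau$ and $r_n$ by (1.3).*

*(i) Suppose that $\tau>0$ in the Gaussian case, and that $\beta\le\alpha$ and $\tau\ge d/4$ otherwise. Take $k=\lceil n^{1/(2\tau+d)}\rceil^d$. Then for every $q\ge1$,*

$$\sup_{P_0\in\mathcal P(\alpha,\beta)}\big\{E_0\,\mathrm{TV}_n(\Pi_{n,k})^q\big\}^{1/q}\le C_q\,r_n .$$

*(ii) Let $\alpha,\beta>0$ be arbitrary, and let $L$ exceed a constant determined by the family $\{f_t\}$. There is $c>0$ such that, for all large $n$, every estimator $\widehat\theta$ and every data-dependent probability measure $Q$ satisfy*

$$\sup_{P_0\in\mathcal P(\alpha,\beta)}P_0\big(|\sqrt n(\widehat\theta-\theta_0)-\widetilde\Delta_n|\ge cr_n\big)\ge c,$$

$$\sup_{P_0\in\mathcal P(\alpha,\beta)}P_0\big(\mathrm{TV}_n(Q)\ge cr_n\big)\ge c .$$

In the range of part (i), therefore, $\inf_Q\sup_{P_0}E_0\mathrm{TV}_n(Q)\asymp r_n$. Part (ii) applies in particular to empirical Bayes posteriors, profile posteriors and posteriors corrected after sampling.

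### 3.2 Second Order Bayesian Inference

The rate carries over to posterior medians and to the endpoints of credible intervals. Let $z_\vartheta$ be the standard normal $\vartheta$-quantile.

**Corollary 3.2.** *In the setting of Theorem 3.1(i), fix $\vartheta\in(0,1)$ and let $\widehat q_{l,\vartheta}$ be the posterior $\vartheta$-quantile of $\theta_l$. Uniformly over $\mathcal P(\alpha,\beta)$,*

$$\sqrt n(\widehat q_{l,\vartheta}-\theta_{0,l})=\widetilde\Delta_{n,l}+\{(\widetilde I_0^{-1})_{ll}\}^{1/2}z_\vartheta+O_{P_0}(r_n).$$

By Theorem 3.1(ii), no estimator has a uniformly smaller order of remainder than the posterior median.

### 3.3 From Likelihood Expansions to Total Variation

The last step of the upper bound is a deterministic inequality that applies to any model and prior.

**Proposition 3.3.** *Let $I$ be symmetric with eigenvalues in $[\lambda,1/\lambda]$, and let $R\ge1$. Let $Q$ have density proportional to $\exp\{u^\top g-u^\top Iu/2+\mathcal R(u)\}$ on $\{|u|\le R\}$. Suppose that, for some $\varrho,A,K\ge0$,*

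$$|\mathcal R(u)|\le\min\{\varrho(1+|u|)^K,\ \lambda|u|^2/4+A^2\}.$$

*Then, with $C$ depending only on $(p,\lambda,K)$,*

$$\|Q-N_p(I^{-1}g,I^{-1})\|\le C(\varrho+R^{-K})(1+|g|+A)^K .$$

YCD evaluate their likelihood remainder at distance $n^{-1/2}\log n$ from $\theta_0$. Proposition 3.3 averages it instead, which avoids the logarithm. The gain by a power of $n$ comes from the prior.

## 4. Semiparametric Prior

### 4.1 Dependent Prior

Let $k$ be the $d$-th power of an integer. Divide $[0,1]^d$ into equal cubes $\mathcal C_1,\dots,\mathcal C_k$ with lower corners $v^{(j)}$. Put $N=n/k$, and write $i\sim j$ when $V_i\in\mathcal C_j$.

Fix an integer $m\ge\max(\alpha,\beta)$. For $v\in\mathcal C_j$, let $B(v)\in\mathbb R^D$ list the monomials of degree at most $m$ in $k^{1/d}(v-v^{(j)})$, and put $B_i=B(V_i)$. We model $\eta=\gamma_j^\top B$ on $\mathcal C_j$. The normalized information for $\gamma_j$ is

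$$J_j(\theta,\gamma_j)=\frac1N\sum_{i\sim j}w(\theta^\top U_i+\gamma_j^\top B_i)B_iB_i^\top .$$

Let $\Theta\subset\mathbb R^p$ and $\Gamma\subset\mathbb R^D$ be the closed balls of radius $L+1$ about zero. Let $\pi$ be a density on $\Theta$ with $\log\pi$ Lipschitz. The prior is the probability measure on $\Theta\times\Gamma^k$ with density proportional to

$$\pi(\theta)\prod_{j=1}^k\det J_j(\theta,\gamma_j).\tag{4.1}$$

If the vectors $B_i$, $i\sim j$, do not span $\mathbb R^D$, the $j$-th factor is replaced by one.

When $w$ is constant, (4.1) is an independent prior. In general the marginal prior of $\theta$ differs from $\pi$; Remark A.1 shows how to restore it. The determinant appears to the first power, rather than to Jeffreys' power $1/2$. This cancels a bias of order one in the integrated score of each cell; see (A.9).

### 4.2 Second Order BvM Theorem for a General Partition

Put $\iota=0$ in the Gaussian case and $\iota=1$ otherwise.

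**Theorem 4.1.** *Let Assumption 1 hold, and fix $\upsilon>0$ and $q\ge1$. For $n^{d/(2\alpha+d)}\le k\le n^{1-\upsilon}$,*

$$\sup_{P_0\in\mathcal P(\alpha,\beta)}\big\{E_0\,\mathrm{TV}_n(\Pi_{n,k})^q\big\}^{1/q}\le C\,S_{n,k},$$

*where*

$$S_{n,k}=\sqrt{k/n}+k^{-\beta/d}+\sqrt n\,k^{-(\alpha+\beta)/d}+\iota\sqrt n\,\big\{k^{-2\alpha/d}+(k/n)^2\big\}.$$

Take $k\asymp n^x$ with $x$ slightly below $3/4$. Then the first order BvM theorem holds for every family in Assumption 1 once $\alpha+\min(\alpha,\beta)>2d/3$. For $\alpha=\beta$ this is $\alpha>d/3$.

When $\tau<\alpha$, the choice of $k$ in Theorem 3.1 is of larger order than the usual choice $n^{d/(2\alpha+d)}$ for estimating $\eta_0$. Thus our optimal prior undersmooths, whereas the bound of YCD favors priors tuned for estimating $\eta_0$.

### 4.3 Adaptive Procedure

We select $k$ by applying the method of Lepski (1990) to the posteriors themselves. This is an empirical Bayes step. Take any $\tau_0>0$ in the Gaussian case, and $\tau_0=d/4$ otherwise. Fix $\varsigma>0$ and define

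$$\mathcal K_n=\{2^{dl}:l=0,1,\dots,\ 2^l\le2n^{1/(2\tau_0+d)}\},$$

$$\widehat k=\min\big\{k\in\mathcal K_n:\ \|\Pi_{n,k}-\Pi_{n,k'}\|\le(\log n)^\varsigma\sqrt{k'/n}\ \text{ for all }k'\in\mathcal K_n,\ k'\ge k\big\}.$$

**Theorem 4.2.** *For every $(\alpha,\beta)$ covered by Theorem 3.1(i) with $\tau\ge\tau_0$ and $\max(\alpha,\beta)\le m$,*

$$\sup_{P_0\in\mathcal P(\alpha,\beta)}P_0\big(\mathrm{TV}_n(\Pi_{n,\widehat k})>Cr_n(\log n)^\varsigma\big)\to0 .$$

## 5. Examples

### 5.1 Partially Linear Model

Here $f_t=N(t,1)$ and $h^*=-E_0[U\mid V=\cdot\,]$. By Theorem 3.1, a BvM theorem can hold uniformly over $\mathcal P(\alpha,\beta)$ if and only if $\alpha+\beta>d/2$. The optimal rate is then

$$r_n=\begin{cases}n^{-\frac{\alpha+\beta-d/2}{2(\alpha+\beta)+d}},&|\alpha-\beta|\le d/2,\\[2pt] n^{-\frac{\min(\alpha,\beta)}{2\min(\alpha,\beta)+d}},&|\alpha-\beta|\ge d/2.\end{cases}$$

### 5.2 Generalized Partially Linear Model

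Assumption 1 holds for binary responses whose success probability is a smooth function of $t$ with values in $(0,1)$ and positive derivative. This includes the logistic and probit models. It also holds for Poisson and exponential responses with mean $e^t$. For these two, $\ell_r$ is affine in $y$ and $\sup_{t\in K}f_t(y)$ decays at least exponentially.

In all these models, $r_n$ is the optimal rate whenever $d/4\le\beta\le\alpha$ and $\alpha+\beta\ge d$.

### 5.3 Cox Proportional Hazards Model

With current status data, $V$ is the inspection time and $Y$ indicates failure by that time. Then

$$P_0(Y=1\mid U,V)=1-\exp(-e^{t_0}),\qquad \eta_0=\log\Lambda_0,$$

where $\Lambda_0$ is the cumulative baseline hazard. This is a binary model as in Section 5.2. We assume that $\Lambda_0$ is bounded away from zero on the inspection window, which is rescaled to $[0,1]$.

YCD assume a Lipschitz hazard and a Lipschitz least favorable direction. This gives $(\alpha,\beta,d)=(2,1,1)$, so $r_n=n^{-1/3}$. Our prior does not impose monotonicity on $\eta$. Imposing it cannot improve the rate, because for $\alpha\ge1$ the lower bound uses only increasing functions $\eta_0$.

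The table compares the rates for $d=1$.

| Setting | Bound of YCD | Optimal rate |
|---|---|---|
| Sections 5.1–5.2, $\alpha=\beta=1/2$ | not covered | $n^{-1/6}$ |
| Sections 5.1–5.2, $\alpha=\beta=1$ | $n^{-1/6}(\log n)^5$ | $n^{-3/10}$ |
| Sections 5.1–5.2, $\alpha=\beta=2$ | $n^{-3/10}(\log n)^5$ | $n^{-7/18}$ |
| Cox model, $\alpha=2$, $\beta=1$ | $n^{-1/6}$ | $n^{-1/3}$ |

## APPENDIX

We use two classical inequalities for independent real random variables $\xi_i$.

*Rosenthal (1970).* If the $\xi_i$ are centered and $q\ge2$, then

$$E\Big|\sum\xi_i\Big|^q\le C_q\Big\{\Big(\sum E\xi_i^2\Big)^{q/2}+\sum E|\xi_i|^q\Big\}.$$

In particular, $\|\sum\xi_i\|_{L^q}^2\le C_q\sum\|\xi_i\|_{L^q}^2$.

*Kolmogorov–Rogozin (Rogozin, 1961).* For $h>0$, put $\mathcal Q_h(\xi)=\sup_xP(x\le\xi\le x+h)$. With an absolute constant $C$,

$$\mathcal Q_h\Big(\sum\xi_i\Big)\le C\Big\{\sum\big(1-\mathcal Q_h(\xi_i)\big)\Big\}^{-1/2}.$$

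Throughout, $n_j$ is the number of observations in $\mathcal C_j$.

### A.1 Proof of Theorem 3.1

**Part (i).** The chosen $k$ is admissible in Theorem 4.1 for large $n$, since $0<\tau\le\alpha$. We have $\sqrt{k/n}\asymp k^{-\tau/d}\asymp r_n$ and $\sqrt n\asymp k^{(\tau+d/2)/d}$. Since $\tau\le\beta$ and $2\tau+d/2\le\alpha+\beta$, the first three terms of $S_{n,k}$ are $O(r_n)$.

Suppose $\iota=1$. Then $\beta\le\alpha$ bounds the fourth term by the third. Also $\tau\ge d/4$ gives $k\le Cn^{2/3}$, so $\sqrt n(k/n)^2\le C\sqrt{k/n}$.

**Part (ii).** If $\mathrm{TV}_n(Q)\le1/4$, the vector $\widehat\theta$ of marginal medians of $Q$ satisfies $|\sqrt n(\widehat\theta-\theta_0)-\widetilde\Delta_n|\le C\,\mathrm{TV}_n(Q)$; see Section A.2. It therefore suffices to treat estimators.

*Construction.* Take $k=\lceil n^{1/(2\tau+d)}\rceil^d$ if $\tau>0$, and $k=\lceil n^{1/(2\alpha+2\beta)}\rceil^d$ otherwise. Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $|\psi|\le1$ and $\int\psi=0$. For $\sigma\in\{\pm1\}^k$, put

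$$\psi_\sigma(v)=\sigma_j\psi\big(k^{1/d}(v-v^{(j)})\big),\qquad v\in\mathcal C_j.$$

Let $\eta_*(v)=v_1$. Let $a\in\{0,c_1k^{-\alpha/d}\}$ and $b\in\{0,c_1k^{-\beta/d}\}$, where $c_1$ is a small constant.

For $\omega=\pm1$, define $P_{\omega,\sigma}$ as follows. The variable $V$ is uniform, $\theta_0=0$, and $\eta_0=\eta_*+\omega a\psi_\sigma$. Given $V$, the coordinates of $U$ are independent signs. The first has mean $b\psi_\sigma(V)$ and the others have mean zero.

Then $Y$ and $U$ are independent given $V$, so $h^*=(-b\psi_\sigma,0,\dots,0)$ and $\widetilde I_0$ is diagonal. These laws belong to $\mathcal P(\alpha,\beta)$ when $L$ is large and $c_1$ is small. If $\alpha\ge1$, each $\eta_0$ is increasing in $v_1$.

The first coordinate of $\widetilde g_n$ is

$$G_{\omega,\sigma}=n^{-1/2}\sum_i\{U_{i1}-b\psi_\sigma(V_i)\}\,\ell_1(Y_i,\eta_0(V_i)).$$

The number $I_n=\int w(\eta_*)(1-b^2\psi_\sigma^2)\asymp1$ does not depend on $(\omega,\sigma)$. Since $\psi_\sigma$ integrates to zero on each cube, Taylor expansion gives

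$$(\widetilde I_0)_{11}=I_n+O\big(a(k^{-1/d}+a+b^2)\big).$$

As $a\le r_n$, it follows that $I_n\widetilde\Delta_{n,1}=G_{\omega,\sigma}+o_P(r_n)$, uniformly in $(\omega,\sigma)$. Taking $\widehat G=I_n\sqrt n\,\widehat\theta_1$, it suffices to show that every statistic $\widehat G$ satisfies

$$\max_{\omega,\sigma}P_{\omega,\sigma}\big(|\widehat G-G_{\omega,\sigma}|\ge cr_n\big)\ge c.\tag{A.1}$$

*Case 1: $\tau<\min(\alpha,\beta)$.* Here $2\tau=\alpha+\beta-d/2$. Take both $a$ and $b$ nonzero. For either definition of $k$,

$$\sqrt n\,ab\asymp c_1^2r_n,\qquad a+b=o(r_n),\qquad (n+n^2/k)a^2b^2\le2c_1^4.\tag{A.2}$$

Let $\bar P_\omega$ be the average of $P_{\omega,\sigma}^n$ over $\sigma$. Given $V_1,\dots,V_n$, it is a product over cubes. In cube $j$, let $\mathsf f_\pm$ be the conditional density of $(U_i)_{i\sim j}$ when $\sigma_j=\pm1$. Let $\mathsf g_\pm$ be that of $(Y_i)_{i\sim j}$ when $\omega\sigma_j=\pm1$. The corresponding factors $\mathsf p_\omega$ of $\bar P_\omega$ satisfy

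$$\mathsf p_+-\mathsf p_-=\tfrac12(\mathsf f_+-\mathsf f_-)(\mathsf g_+-\mathsf g_-),\qquad \mathsf p_++\mathsf p_-=\tfrac12(\mathsf f_++\mathsf f_-)(\mathsf g_++\mathsf g_-).$$

Write $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. This is subadditive over products and bounded by the Kullback–Leibler divergence. It also satisfies $H^2\le\int(f-g)^2/(f+g)\le2H^2$. Hence

$$H^2(\mathsf p_+,\mathsf p_-)\le2H^2(\mathsf f_+,\mathsf f_-)\,H^2(\mathsf g_+,\mathsf g_-)\le Cn_j^2a^2b^2 .$$

Since $\sum_jEn_j^2\le n+n^2/k$, (A.2) gives $H^2(\bar P_+,\bar P_-)\le Cc_1^4$. For small $c_1$, every test of $\omega$ therefore has average error probability at least $1/4$.

Consider the statistic $G_*=n^{-1/2}\sum_iU_{i1}\ell_1(Y_i,\eta_*(V_i))$. Under $P_{\omega,\sigma}$, the difference $G_*-G_{\omega,\sigma}$ has variance $O(a^2+b^2)$. By (2.2), its mean is

$$\omega\sqrt n\,ab\Big\{\int w(\eta_*)\psi_\sigma^2+O(a)\Big\}.$$

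By (A.2), $\omega(G_*-G_{\omega,\sigma})\ge2cr_n$ with probability tending to one, uniformly in $(\omega,\sigma)$. On this event, $|\widehat G-G_{\omega,\sigma}|<cr_n$ implies $\operatorname{sign}(G_*-\widehat G)=\omega$. The testing bound now gives (A.1).

*Case 2: $\tau=\min(\alpha,\beta)$.* Fix $\omega=1$ and put $x=c_1k^{-\tau/d}$, so that $\sqrt N\,x\le c_1$. Take $(a,b)=(0,x)$ if $\tau=\beta$, and $(a,b)=(x,0)$ otherwise.

For $i\sim j$, put $\psi_i=\psi(k^{1/d}(V_i-v^{(j)}))$ and $\eta_{*i}=\eta_*(V_i)$. There is a statistic $G'$ such that

$$G_{1,\sigma}=G'+n^{-1/2}\sum_j\sigma_j\Sigma_j,\qquad \Sigma_j=\sum_{i\sim j}e_i .$$

In the two subcases, respectively,

$$e_i=-x\psi_i\ell_1(Y_i,\eta_{*i}),\qquad e_i=\tfrac12U_{i1}\{\ell_1(Y_i,\eta_{*i}+x\psi_i)-\ell_1(Y_i,\eta_{*i}-x\psi_i)\}.$$

Under each $P_{1,\sigma}$, the variables $e_i1\{i\sim j\}$, $i\le n$, are i.i.d. and centered. Their variance is of exact order $x^2/k$, and their fourth moment is $O(x^4/k)$. In the second subcase this follows from Taylor expansion and $E_t\ell_2(Y,t)^2\ge w(t)^2$. The Paley–Zygmund inequality gives constants $c_2,c_3>0$, independent of $c_1$, such that for large $n$

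$$P_{1,\sigma}(|\Sigma_j|\ge h)\ge c_3,\qquad h=c_2\sqrt N\,x .$$

Now draw $\sigma$ uniformly. The likelihood factorizes over cubes, so the $\sigma_j$ are independent given the data. Let $\pi_j$ be the conditional probability that $\sigma_j=1$. Given the $V_i$, the mean of $|2\pi_j-1|$ is the total variation distance between the two laws in cube $j$. Thus

$$E|2\pi_j-1|\le CE(n_jx^2)^{1/2}\le Cc_1 .$$

Call cube $j$ good if $|\Sigma_j|\ge h$ and $\pi_j\in[1/4,3/4]$. For small $c_1$, each cube is good with probability at least $c_3/2$. Hence, with probability at least $c_3/4$, there are at least $c_3k/4$ good cubes.

Condition on data with this property. Each good cube has $\mathcal Q_h(\sigma_j\Sigma_j)\le3/4$, so $\mathcal Q_h(\sum_j\sigma_j\Sigma_j)\le C/\sqrt k$. For small $c$ and large $n$, every interval of length $ch\sqrt k$ therefore contains $\sum_j\sigma_j\Sigma_j$ with conditional probability at most $1/2$. The statistic $\widehat G-G'$ is fixed by the conditioning, and $n^{-1/2}h\sqrt k=c_2x\asymp r_n$. This proves (A.1). ∎

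### A.2 Proof of Corollary 3.2

We use the quantile argument of YCD. Let $\Phi$ be the standard normal distribution function. Applying (1.1) to half-spaces shows that any marginal $\vartheta$-quantile of any $Q$ satisfies

$$\Big|\Phi\Big(\{(\widetilde I_0^{-1})_{ll}\}^{-1/2}\{\sqrt n(\widehat q_{l,\vartheta}-\theta_{0,l})-\widetilde\Delta_{n,l}\}\Big)-\vartheta\Big|\le\mathrm{TV}_n(Q).$$

The claim follows because $\Phi^{-1}$ is Lipschitz on compact subsets of $(0,1)$. ∎

### A.3 Proof of Proposition 3.3

Let $\mathcal N=N_p(I^{-1}g,I^{-1})$, and let $\mathcal N_R$ be its conditional law on $\{|u|\le R\}$. Write $dQ/d\mathcal N_R=e^{\mathcal R}/Z$. If $Z\ge1$, the inequality $e^x-1\le xe^x$ gives

$$\|Q-\mathcal N_R\|=Z^{-1}E_{\mathcal N_R}(e^{\mathcal R}-Z)_+\le Z^{-1}E_{\mathcal N_R}(e^{\mathcal R}-1)_+\le E_Q|\mathcal R|.$$

If $Z<1$, then $\|Q-\mathcal N_R\|=E_{\mathcal N_R}(1-e^{\mathcal R}/Z)_+\le E_{\mathcal N_R}|\mathcal R|$.

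Put $G=1+|g|+A$. The unnormalized densities of $Q$, $\mathcal N_R$ and $\mathcal N$ are at most $\exp(CG^2-\lambda|u|^2/8)$. They are at least $\exp(-CG^2)$ on the unit ball. After normalization, they are therefore at most $\exp(-\lambda|u|^2/16)$ for $|u|\ge C'G$.

It follows that $E(1+|u|)^K\le CG^K$ under all three laws. Hence $\|Q-\mathcal N_R\|\le C\varrho G^K$. Markov's inequality gives $\|\mathcal N_R-\mathcal N\|\le CR^{-K}G^K$. ∎

### A.4 Proof of Theorem 4.1

We may assume that $n$ is large. In Sections A.4–A.6, put

$$\varepsilon=N^{-1/2},\qquad a=k^{-\alpha/d},\qquad b=k^{-\beta/d}.$$

The conditions on $k$ say that $a\le\varepsilon$ and $N\ge n^\upsilon$. The target is

$$S=S_{n,k}=\varepsilon+b+\sqrt n\,ab+\iota\sqrt n(a^2+\varepsilon^4).$$

**Step 1: the design.** Let $\mathcal D$ be the event that, for all $j$, $n_j\le2LN$ and the eigenvalues of $N^{-1}\sum_{i\sim j}B_iB_i^\top$ are at least $c_0$. The mean of this matrix dominates $L^{-1}$ times the Gram matrix of the monomials on the unit cube. For small $c_0$, Bernstein's inequality gives $P_0(\mathcal D^c)\le Cke^{-cN}$.

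We work on $\mathcal D$ from now on. Let $E'$ denote expectation given all the $(U_i,V_i)$. Write $\Psi=O_*(x)$ if $\|\Psi1_{\mathcal D}\|_{L^q}\le C_qx$ for every $q$. By Hölder's inequality, such bounds can be multiplied.

Let $\bar\gamma_j$ minimize $E_0[w(t_0)\{\eta_0(V)-\gamma^\top B(V)\}^21\{V\in\mathcal C_j\}]$, and put $\eta^\perp=\eta_0-\bar\gamma_j^\top B$ on $\mathcal C_j$. The Taylor polynomial of $\eta_0$ at $v^{(j)}$ has error $O(a)$ on $\mathcal C_j$, and its coefficient vector has norm at most $L+O(k^{-1/d})$. The normal equations put $\bar\gamma_j$ within $O(a)$ of this vector. Thus

$$\|\eta^\perp\|_\infty\le Ca,\qquad|\bar\gamma_j|\le L+\tfrac12,\qquad E_0[w(t_0)\eta^\perp(V)B(V)1\{V\in\mathcal C_j\}]=0.\tag{A.3}$$

Set $t_i=\theta_0^\top U_i+\eta_0(V_i)$, $\eta_i^\perp=\eta^\perp(V_i)$ and $\bar t_i=t_i-\eta_i^\perp$. Write $w_i=w(t_i)$ and $\bar w_i=w(\bar t_i)$. Define

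$$\bar J_j=J_j(\theta_0,\bar\gamma_j),\qquad H_j=\frac1N\sum_{i\sim j}\bar w_iU_iB_i^\top\bar J_j^{-1},\qquad \widehat U_i=U_i-H_jB_i\quad(i\sim j).$$

These quantities and $\bar J_j^{-1}$ are bounded, and $\sum_{i\sim j}\bar w_i\widehat U_iB_i^\top=0$. Put

$$\widehat I_j=\frac1N\sum_{i\sim j}\bar w_i\widehat U_i\widehat U_i^\top,\qquad \widehat I=\frac1k\sum_j\widehat I_j,\qquad \widehat g=\frac1{\sqrt n}\sum_i\widehat U_i\ell_1(Y_i,\bar t_i).$$

The following lemma is proved in Section A.5.

**Lemma A.1.** *We have $\widehat I-\widetilde I_0=O_*(S)$ and $\widehat g-\widetilde g_n=O_*(S)$.*

**Step 2: one cube.** Parametrize $(\theta,\gamma_j)$ by $y=(y_1,y_2)\in\mathbb R^p\times\mathbb R^D$ through

$$\theta=\theta_0+y_1,\qquad \gamma_j=\bar\gamma_j+y_2-H_j^\top y_1 .$$

The index of observation $i\sim j$ is then $\bar t_i+x_i^\top y$, where $x_i=(\widehat U_i,B_i)$. The set of $y$ corresponding to $\Theta\times\Gamma$ contains a fixed ball about zero and lies in a fixed ball $\{|y|\le C_0\}$. On the latter, define

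$$\begin{aligned}
F_j(y)&=-N^{-1}\sum_{i\sim j}\mathrm{KL}(\bar t_i,\bar t_i+x_i^\top y),\\
W_j(y)&=N^{-1/2}\sum_{i\sim j}\{\ell(Y_i,\bar t_i+x_i^\top y)-\ell(Y_i,\bar t_i)\}-\sqrt N\,F_j(y),\\
\varphi_j(y)&=\log\det J_j(\theta,\gamma_j)-\log\det\bar J_j .
\end{aligned}$$

All three vanish at zero. The derivatives of $F_j$ and $\varphi_j$ of each order are bounded. Also $\nabla F_j(0)=0$ and $\nabla^2F_j(0)=-\operatorname{diag}(\widehat I_j,\bar J_j)$. For $r\ge1$,

$$\nabla^rW_j(y)=N^{-1/2}\sum_{i\sim j}\big\{\ell_r(Y_i,\bar t_i+x_i^\top y)-E_{\bar t_i}\ell_r(Y,\bar t_i+x_i^\top y)\big\}x_i^{\otimes r}.$$

Its conditional mean is $O(\sqrt N a)=O(1)$. By Rosenthal's inequality, its conditional moments of every order are bounded uniformly in $y$.

Fix an integer $M\ge\max(2,4/\upsilon)$, so that $k\varepsilon^M\le1/n$, and put

$$\zeta_j=1+\max_{1\le r\le M+2}\ \sup_{|y|\le C_0}|\nabla^rW_j(y)| .$$

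On a ball, Sobolev's inequality gives $\sup|f|^q\le C\int(|f|^q+|\nabla f|^q)$ for $q>p+D$. Hence $E'\zeta_j^q\le C_q$ for all $q$. For each fixed $\delta>0$, the event

$$\mathcal E=\mathcal D\cap\{\max_j\zeta_j\le N^\delta\}$$

therefore fails with probability smaller than any power of $1/n$.

Write $y=\varepsilon z$ with $z=(s,\xi)$, and set

$$\Lambda_j(z)=NF_j(\varepsilon z)+\sqrt N\,W_j(\varepsilon z)+\varphi_j(\varepsilon z),\qquad \mathcal L_j(s)=\log\int_{\{\xi:\gamma_j\in\Gamma\}}e^{\Lambda_j(s,\xi)}\,d\xi .$$

The posterior density of $s=\sqrt N(\theta-\theta_0)$ is proportional to $\pi(\theta)\exp\sum_j\mathcal L_j(s)$. By (2.2) and the orthogonality of $\widehat U$ and $B$, for $|\varepsilon z|\le C_0$,

$$-C|z|^2-C\zeta_j|z|\le\Lambda_j(z)\le-c\,(s^\top\widehat I_js+|\xi|^2)+C\zeta_j|z|.\tag{A.4}$$

Let $Z_j=(\nabla^rW_j(0))_{1\le r\le M+1}$, and split $\nabla W_j(0)=(Z_j^U,Z_j^B)$. The next lemma is proved in Section A.6.

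**Lemma A.2.** *There are polynomials $P_{j,r}$ of degree at most $K_0=K_0(M)$, with bounded coefficients determined by the covariates and $P_0$, that have the following properties.*

*(a) If $\delta$ is sufficiently small, then on $\mathcal E$, uniformly in $j$ and $|s|\le N^{2\delta}$,*

$$\mathcal L_j(s)=\mathrm{const}_j+s^\top Z_j^U-\tfrac12s^\top\widehat I_js+\sum_{r=1}^M\varepsilon^rP_{j,r}(s,Z_j)+O(\varepsilon^M),$$

*where $\mathrm{const}_j$ does not depend on $s$.*

*(b) On $\mathcal D$, the vector $T_j=\sum_{r=1}^M\varepsilon^{r-1}\nabla_sP_{j,r}(0,Z_j)$ satisfies $|E'T_j|\le C\iota(Na^2+\varepsilon^2)$.*

**Step 3: summing over cubes.** Fix $\delta$ as in the lemma, with $3K_0\delta<1/2$. Given the covariates, the $T_j$ are independent and have bounded moments. Rosenthal's inequality and part (b) give

$$n^{-1/2}\sum_jT_j=O_*\big(\varepsilon+\iota\sqrt n(a^2+\varepsilon^4)\big).$$

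Together with Lemma A.1, this shows that

$$\Xi:=|\widehat g-\widetilde g_n|+|\widehat I-\widetilde I_0|+\Big|n^{-1/2}\sum_jT_j\Big|=O_*(S).$$

Put $u=\sqrt k\,s=\sqrt n(\theta-\theta_0)$ and $R=\sqrt k\,N^{2\delta}$. Split each $P_{j,r}$ into its constant, linear and higher order parts in $s$, and sum over $j$. On $\mathcal E$ and for $|u|\le R$, the posterior density of $u$ is then proportional to $\exp\{u^\top\widetilde g_n-u^\top\widetilde I_0u/2+\mathcal R(u)\}$, where

$$|\mathcal R(u)|\le\Xi(|u|+|u|^2)+C\varepsilon\bar\zeta\,|u|^2\Big(1+\frac{|u|}{\sqrt k}\Big)^{K_0}+\frac{C(1+|u|)}{\sqrt n}.\tag{A.5}$$

Here $\bar\zeta=k^{-1}\sum_j\zeta_j^{K_0}=O_*(1)$. The last term accounts for $\log\pi$ and for the $k$ errors of size $O(\varepsilon^M)$.

Choose $\lambda\le1$ so that the eigenvalues of $\widetilde I_0$ lie in $[\lambda,1/\lambda]$ throughout the class. Let $\mathcal E'=\mathcal E\cap\{\Xi\le\lambda/20\}$. Markov's inequality gives $P_0(\mathcal E'^c)\le C_qS^q$.

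On $\mathcal E'$ and for $|u|\le R$, the middle term of (A.5) is at most $C\varepsilon N^{3K_0\delta}|u|^2=o(1)|u|^2$. Hence $|\mathcal R(u)|\le\lambda|u|^2/4+1$.

**Step 4: localization and conclusion.** Integrating (A.4) in $\xi$ gives

$$\mathcal L_j(s)\le-cs^\top\widehat I_js+C\zeta_j|s|+C\zeta_j^2$$

on the whole support, and $\mathcal L_j(s)\ge-C\zeta_j$ for $|s|\le1$. On $\mathcal E'$ the eigenvalues of $\widehat I$ are at least $\lambda/2$. Therefore

$$\sum_j\mathcal L_j(s)\le-ck|s|^2\quad(|s|\ge N^{2\delta}),\qquad \sum_j\mathcal L_j(s)\ge-CkN^\delta\quad(|s|\le1).$$

Since $\pi$ is bounded above and below on $\Theta$, the posterior mass of $\{|u|>R\}$ is at most $\exp(-ckN^{4\delta})\le1/n$.

Apply Proposition 3.3 to the posterior conditioned on $\{|u|\le R\}$. Take $A=1$, and take a fixed $K\ge K_0+2$ so large that $R^{-K}\le1/n$. This is possible because $R\ge n^{2\delta\upsilon}$. By (A.5),

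$$\mathrm{TV}_n(\Pi_{n,k})\,1_{\mathcal E'}\le C(\Xi+\varepsilon\bar\zeta+n^{-1/2})(1+|\widetilde g_n|)^K=O_*(S),$$

since $\widetilde g_n=O_*(1)$. Off $\mathcal E'$ we use $\mathrm{TV}_n\le1$. ∎

**Remark A.1.** The theorem also holds for a prior whose $\theta$-marginal is exactly $\pi$. Given $\theta$, draw the $\gamma_j$ independently. Give $\gamma_j$ the subprobability density $\det J_j/\sup_{\theta\in\Theta}\int_\Gamma\det J_j$ on $\Gamma$, and put the remaining mass at a fixed boundary point of $\Gamma$.

This adds to $e^{\mathcal L_j(s)}$ a nonnegative term of size at most $C\varepsilon^{-D}e^{\Lambda_j(z^\circ)}$, where $z^\circ=(s,\xi^\circ)$ has $|z^\circ|\ge c/\varepsilon$. Since $\varepsilon^{-D}\le Ce^{|z^\circ|}$, (A.4) shows that the bounds of Step 4 persist. On $\mathcal E$ and for $|s|\le N^{2\delta}$, the added term is $O(e^{-cN})$, so Lemma A.2 persists as well.

### A.5 Proof of Lemma A.1

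Let $\mathsf P$ be the $\bar w$-weighted least squares projection within each cube:

$$(\mathsf Pf)_i=N^{-1}\sum_{l\sim j}\bar w_lf_lB_l^\top\bar J_j^{-1}B_i,\qquad i\sim j.$$

It is bounded in the maximum norm and fixes piecewise polynomials of degree at most $m$. Therefore

$$\widehat U=(1-\mathsf P)\widetilde U-(1-\mathsf P)h^*,\qquad\max_i|((1-\mathsf P)h^*)_i|\le Cb.\tag{A.6}$$

Define

$$\chi_j=1+\Big|N^{-1/2}\sum_{i\sim j}w_i\widetilde U_iB_i^\top\Big|+\Big|N^{-1/2}a^{-1}\sum_{i\sim j}w_i\eta_i^\perp B_i\Big|.$$

Apart from the factor $N^{-1/2}$, each sum consists of $n$ bounded i.i.d. terms of variance $O(1/k)$. The terms are centered, by the definition of $h^*$ and by (A.3). So $\chi_j=O_*(1)$. Since $|\bar w_i-w_i|\le Ca\le C\varepsilon$,

$$|(\mathsf P\widetilde U)_i|\le C\varepsilon\chi_j,\qquad|(\mathsf P\eta^\perp)_i|\le Ca\varepsilon\chi_j\qquad(i\sim j).\tag{A.7}$$

It follows that $n^{-1}\sum_i|\widehat U_i-\widetilde U_i|^2=O_*((\varepsilon+b)^2)$. Also $n^{-1}\sum_iw_i\widetilde U_i\widetilde U_i^\top-\widetilde I_0=O_*(n^{-1/2})$. These two bounds prove the claim for $\widehat I$.

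Next, $\widehat U_i\ell_1(Y_i,\bar t_i)-\widetilde U_i\ell_1(Y_i,t_i)$ has conditional $L^q$ norm at most $C(|\widehat U_i-\widetilde U_i|+a)$. As $E'\widetilde g_n=0$, Rosenthal's inequality gives

$$\widehat g-\widetilde g_n-E'\widehat g=O_*(\varepsilon+b).$$

By (2.2), (A.6) and the self-adjointness of $\mathsf P$,

$$\sqrt n\,E'\widehat g=\sum_i\bar w_i\widetilde U_i\,((1-\mathsf P)\eta^\perp)_i+O(nab+\iota na^2).$$

In the Gaussian case $\bar w_i=1$. The event $\mathcal D$ and the numbers $((1-\mathsf P)\eta^\perp)_i=O(a)$ then depend only on the $V_i$. Given the $V_i$, the $\widetilde U_i$ are independent and centered. So the sum is $O_*(\sqrt n\,a)$.

In general, by (A.7), the sum equals

$$\sum_iw_i\widetilde U_i\eta_i^\perp+O(na^2)-\sum_i\bar w_i(\mathsf P\widetilde U)_i(\mathsf P\eta^\perp)_i=O_*(\sqrt n\,a+na^2+na\varepsilon^2).$$

Since $2a\varepsilon^2\le a^2+\varepsilon^4$, we obtain $E'\widehat g=O_*(S)$ in both cases. ∎

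### A.6 Proof of Lemma A.2

We drop the index $j$, and sums run over $i\sim j$. For a symmetric tensor $A$, write $A[z]=A(z,\dots,z)$.

**Part (a).** For $0\le r\le M$, put

$$\Lambda^{(r)}(z)=\frac{\nabla^{r+2}F(0)[z]}{(r+2)!}+\frac{\nabla^{r+1}W(0)[z]}{(r+1)!}+\frac{\nabla^r\varphi(0)[z]}{r!}.$$

This is a polynomial in $(z,Z)$. Replacing $(z,Z)$ by $(-z,-Z)$ multiplies it by $(-1)^r$. The leading term is

$$\Lambda^{(0)}=s^\top Z^U-\tfrac12s^\top\widehat I_js+\xi^\top Z^B-\tfrac12\xi^\top\bar J\xi .$$

Let $E_\xi$ denote integration over $\xi\sim N(\bar J^{-1}Z^B,\bar J^{-1})$.

Work on $\mathcal E$ with $|s|\le N^{2\delta}$. Below, $C_M\ge4$ is a sufficiently large constant depending only on $M$, and we take $\delta<1/(2C_M)$. The region $|\xi|\le N^{3\delta}$ then lies within the support. On it, Taylor's theorem gives

$$\Lambda=\sum_{r=0}^M\varepsilon^r\Lambda^{(r)}+O(\varepsilon^{M+1}N^{C_M\delta}),\qquad \Lambda-\Lambda^{(0)}=o(1).$$

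Expanding the exponential,

$$e^\Lambda=e^{\Lambda^{(0)}}\Big\{1+\sum_{r=1}^M\varepsilon^rQ_r+O(\varepsilon^{M+1}N^{C_M\delta})\Big\}.$$

Each $Q_r$ is a universal polynomial in $\Lambda^{(1)},\dots,\Lambda^{(r)}$. In particular, $Q_1=\Lambda^{(1)}$ and $Q_2=\Lambda^{(2)}+(\Lambda^{(1)})^2/2$.

For $|\xi|>N^{3\delta}$, both $\Lambda$ and $\Lambda^{(0)}$ are at most $-c|\xi|^2$, by (A.4) and the formula for $\Lambda^{(0)}$. Moreover $\int_{\mathbb R^D}e^{\Lambda^{(0)}}d\xi\ge\exp(-CN^{4\delta})$. Relative to this integral, the integrals of $e^\Lambda$ and of $(1+|Q_r|)e^{\Lambda^{(0)}}$ over $|\xi|>N^{3\delta}$ are $O(\exp(-cN^{6\delta}))$. Hence

$$e^{\mathcal L(s)}=\Big(\int_{\mathbb R^D}e^{\Lambda^{(0)}}d\xi\Big)\Big\{1+\sum_{r=1}^M\varepsilon^rE_\xi Q_r+O(\varepsilon^{M+1}N^{C_M\delta})\Big\}.$$

Each $E_\xi Q_r$ is a polynomial in $(s,Z)$ with bounded coefficients. Expanding the logarithm to order $M$ proves (a), because $\varepsilon N^{C_M\delta}\to0$. The first two polynomials are

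$$P_1=E_\xi\Lambda^{(1)},\qquad P_2=E_\xi\Lambda^{(2)}+\tfrac12\operatorname{Var}_\xi\Lambda^{(1)}.\tag{A.8}$$

**Part (b).** In the Gaussian case $F$ is quadratic, $W$ is linear and $\varphi=0$. Then every $P_r$ vanishes. In general, we treat $r=1$, $r=2$ and $r\ge3$ in turn.

Put $\kappa_i=B_i^\top\bar J^{-1}B_i$. Differentiating (A.8), with Jacobi's formula for $\varphi$, gives

$$\begin{aligned}
\nabla_sP_1(0,Z)={}&\frac1N\sum_i\widehat U_i\Big[\tfrac12\mu_3(\bar t_i)\big\{\kappa_i+(B_i^\top\bar J^{-1}Z^B)^2\big\}+w'(\bar t_i)\kappa_i\Big]\\
&+\frac1{\sqrt N}\sum_i\widehat U_i\{\ell_2(Y_i,\bar t_i)-\mu_2(\bar t_i)\}B_i^\top\bar J^{-1}Z^B .
\end{aligned}$$

This is a constant plus a quadratic form in $Z$. The term with $w'$ comes from the prior.

Suppose first that the $Y_i$ are drawn from $f_{\bar t_i}$. Then $Z^B=N^{-1/2}\sum_i\ell_1(Y_i,\bar t_i)B_i$ has mean zero and covariance $\bar J$. The expectation of the display is

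$$\frac1N\sum_i\widehat U_i\kappa_i\big\{\mu_3(\bar t_i)+E_{\bar t_i}[\ell_1\ell_2(Y,\bar t_i)]+w'(\bar t_i)\big\}=0,\tag{A.9}$$

by (2.1).

Under the true densities $f_{t_i}$, the covariance of $Z$ changes by $O(a)$ and its mean becomes $O(\sqrt N a)$. Thus

$$E'\nabla_sP_1(0,Z)=O(a+Na^2).$$

By (A.8) and the parity of the $\Lambda^{(r)}$, the polynomial $P_2$ is even in $(s,Z)$. So $\nabla_sP_2(0,Z)$ is odd in $Z$. Consider a monomial of degree $2l+1$ in $Z-E'Z$, and expand its sums over observations. A term has nonzero mean only if each index in it occurs at least twice. There are $O(N^l)$ such terms, each of size $O(N^{-l-1/2})$, so the monomial has mean $O(\varepsilon)$. Restoring $E'Z$ adds $O(\sqrt N a)$, since $\sqrt N a\le1$. Hence

$$\varepsilon E'\nabla_sP_2(0,Z)=O(\varepsilon^2+a).$$

The terms with $r\ge3$ contribute $O(\varepsilon^2)$, because $Z$ has bounded conditional moments. Finally, $2a\le Na^2+\varepsilon^2$, which proves (b). ∎

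### A.7 Proof of Theorem 4.2

Let $k_*$ be the smallest element of $\mathcal K_n$ that is at least $n^{d/(2\tau+d)}$. It exists because $\tau\ge\tau_0$, and $\sqrt{k_*/n}\asymp r_n$. The calculation for Theorem 3.1(i) gives $S_{n,k}\le C\sqrt{k/n}$ for all $k\in\mathcal K_n$ with $k\ge k_*$.

Apply Theorem 4.1 with $q>\max(1,1/\varsigma)$, followed by Markov's inequality and a union bound. Outside an event of probability $O((\log n)^{1-q\varsigma})$,

$$\mathrm{TV}_n(\Pi_{n,k})\le\tfrac12(\log n)^\varsigma\sqrt{k/n}\qquad\text{for all such }k.$$

The triangle inequality then gives $\widehat k\le k_*$. By the definition of $\widehat k$,

$$\mathrm{TV}_n(\Pi_{n,\widehat k})\le\|\Pi_{n,\widehat k}-\Pi_{n,k_*}\|+\mathrm{TV}_n(\Pi_{n,k_*})\le\tfrac32(\log n)^\varsigma\sqrt{k_*/n}.\qquad∎$$
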